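\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[breaklinks]{hyperref}

\theoremstyle{definition}
\newtheorem{ssect}[subsection]{}
\newtheorem{Remark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Corollary}[subsection]{Corollary}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\newcommand\Kt{\widetilde K}
\newcommand\Dbc{D^b_c}
\newcommand\cA{\mathcal A}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cU{\mathcal U}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\cZ{\mathcal Z}
\newcommand\fS{\mathfrak S}
\newcommand\A{\mathbb A}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}

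\begin{document}
\title{Kummer Twists and the Theorem of Laumon, Illusie and Zheng}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the direct images with and without compact
supports agree on Grothendieck groups modulo Tate twist, for
Deligne-Mumford stacks over a regular base of dimension at most one. We show
that the multiples of their difference are bounded in a free abelian group.
The same argument covers $\ell$-adic and torsion coefficients.
\end{abstract}

\renewcommand\contentsname{Summary}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
\numberwithin{equation}{section}

Let $f\colon X\to Y$ be a morphism of separated schemes of finite type over a
field, and let $\ell$ be a prime invertible in that field. Write $\Kt(X)$ for
the Grothendieck group of constructible $\overline{\Q}_\ell$-sheaves on $X$,
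with each sheaf identified with its Tate twists. Laumon \cite{La} proved that
\begin{equation}\label{e.intro}
f_*=f_!\colon \Kt(X)\to\Kt(Y).
\end{equation}
Illusie and Zheng extended \eqref{e.intro} to finite group actions
\cite[1.3]{IZ}, then to Deligne-Mumford stacks over a regular base of
dimension $\le1$ \cite[2.2]{IZ}, and then to torsion coefficients
\cite[2.18]{IZ}. We prove these three theorems at once (\ref{t.main}). The
last two are stated there under a hypothesis (A) on the existence of
geometrically unibranch open subschemes, which we do not need.

The earlier proofs known to us follow Laumon's plan. One compactifies $f$,
blows up the boundary, and studies the monodromy of the nearby cycles along
the resulting divisor. In \cite{IZ} this calls for equivariant
compactifications, equivariant nearby cycles, and a monodromy filtration,
constructed separately for each kind of coefficients. The passage to stacks
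and to a one-dimensional base then uses residual gerbes, their fundamental
groups, and generic base change. The shortest account we know is Virk's
\cite{Vi}, for complex varieties. It keeps Nagata's theorem and the blow-up,
and concludes with the monodromy triangle of the unipotent nearby cycles.

We replace all of these by an estimate on dimensions. Let $u$ be the inclusion
of the locus where a function $t$ is invertible. Tensoring a complex $L$ with
a unipotent Kummer sheaf of rank $n$ multiplies the class of $Ru_*L$ in $\Kt$
by $n$. For suitable $t$, however, the stalks of the twisted direct image
along $t=0$ have bounded dimension. Since the class lies, locally, in a free
abelian group, it vanishes there. The gain is that a bound on dimensions,
unlike an identity in $\Kt$, can be checked on an \'etale chart, after
extending the ground field, and modulo~$\ell$. Groups, stacks and $\ell$-adic
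coefficients therefore play no part in proving it.

In \S~1 we state the theorem and reduce it to open immersions. In \S~2 we
deduce that case from the bound. In \S~3 we prove the bound, using Deligne's
finiteness theorem (without which $f_*$ is not defined), proper base change,
and a determinant.

Several ingredients are borrowed. The unipotent Kummer sheaves, and the fact
that their direct images stabilize, come from Beilinson's construction of
nearby cycles \cite{Be}. Twisting by a generic character with values in a
power series ring is a method of Gabber and Loeser \cite{GL}. The induction in
\S~3 is Deligne's \cite[\S~3]{De}. Checking an identity in $\Kt$ point by
point, on neighborhoods constructed as in \cite[6.6]{LMB}, is an idea of
\cite[2.3, 2.5]{IZ}. In topology, the Euler characteristic of a finite complex
vanishes if an infinite cyclic cover has finite-dimensional homology (see
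Milnor \cite{Mi}). What we have not seen elsewhere is the derivation of
\eqref{e.intro} from the boundedness of multiples.

\section{Laumon's theorem for Deligne-Mumford stacks}
\numberwithin{equation}{subsection}

\begin{ssect}\label{s.conv}
Fix a regular Noetherian scheme $S$ of dimension $\le1$ and a prime $\ell$
invertible on~$S$. By a \emph{stack} we mean a Deligne-Mumford stack of finite
type over $S$ with separated diagonal. The coefficient field $\Lambda$ is
either a field of characteristic $\ell$, or an algebraic extension of a
complete discretely valued field of characteristic $0$ and residue
characteristic~$\ell$. In the first case we consider only morphisms \emph{of
prime to $\ell$ inertia}: the homomorphisms they induce on automorphism groups
of geometric points have kernels of order prime to $\ell$.

We use the following parts of the standard formalism (\cite[1.1]{De} for the
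finiteness theorem, \cite{Zh} for stacks and adic coefficients). A
constructible sheaf is lisse along a finite stratification. The functors
$Rf_*$ and $Rf_!$ preserve $\Dbc(-,\Lambda)$ and are compatible with
composition and Tate twists. They are isomorphic when $f$ is proper. If $j$ is
an open immersion with closed complement $i$, then $Rj_!$ is extension by
zero, $Rj_*$ commutes with \'etale base change, $Ri^!Rj_*=0$, and there are
distinguished triangles
\begin{equation}\label{e.loc}
j_!j^*M\to M\to i_*i^*M\to,\qquad i_*Ri^!M\to M\to Rj_*j^*M\to.
\end{equation}

Let $\Kt(\cX)$ be the Grothendieck group of $\Dbc(\cX,\Lambda)$, or
equivalently of constructible $\Lambda$-sheaves, modulo the relations
$[M(1)]=[M]$. The homomorphisms induced by $Rf_*$ and $Rf_!$ are written $f_*$
and $f_!$.
\end{ssect}

\begin{Theorem}\label{t.main}
For every morphism of stacks $f\colon\cX\to\cY$ as in \ref{s.conv}, the
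homomorphisms $f_*,f_!\colon\Kt(\cX)\to\Kt(\cY)$ are equal.
\end{Theorem}

Equivariant complexes are complexes on the quotient stack. Taking for $S$ the
spectrum of a field, we obtain the equivariant statement.

\begin{Corollary}
Let $(X,G)\to(Y,H)$ be an equivariant morphism of separated schemes of finite
type over a field $k$ in which $\ell$ is invertible, with $G$ and $H$ finite.
Then $f_*=f_!$ on the Grothendieck group of $G$-equivariant
$\overline{\Q}_\ell$-complexes on $X$ modulo Tate twist. In particular, if $k$
is algebraically closed, then for all $g\in G$
\[
\sum(-1)^q\Tr(g,H^q(X,\Q_\ell))=\sum(-1)^q\Tr(g,H^q_c(X,\Q_\ell)).
\]
\end{Corollary}

The last assertion is the case of $[X/G]\to[\Spec k/G]$, on whose target the
Tate twist is trivial. Before turning to the proof of \ref{t.main}, we recall
two elementary geometric facts.

\begin{ssect}\label{s.aff}
Call a stack an \emph{affine quotient} if it has the form $[W/G]$, where $G$
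is finite and $W=\Spec B$ lies over an affine open subscheme $\Spec R$ of $S$.
Such a stack is separated over~$S$. Each $b\in B$ is a root of
$\prod_{g\in G}(Y-gb)\in B^G[Y]$. If $b$ belongs to a $G$-stable ideal, so do
the non-leading coefficients of this polynomial. Applying these remarks to
generators of an ideal, and to generators of the $R$-algebra $B$, we see that:
\begin{itemize}
\item[(a)] every closed subset of $[W/G]$ is the zero set of finitely many
functions on $[W/G]$;
\item[(b)] there is a finite $G$-invariant morphism $W\to\A^N_R$, and hence a
proper morphism $[W/G]\to\A^N_R$.
\end{itemize}
By a \emph{stratum at} a point $\xi$ of a stack we mean a nonempty open
substack of the reduced closure of $\xi$.
\end{ssect}

\begin{Lemma}\label{l.nbd}
For every point $\xi$ of a stack $\cX$, there is a representable \'etale
morphism from an affine quotient to $\cX$ which is an isomorphism over some
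stratum at $\xi$.
\end{Lemma}

\begin{proof}
This is the construction of \cite[6.6]{LMB}. Choose an \'etale morphism
$V\to\cX$ whose image contains $\xi$, with $V$ affine and lying over an affine
open subscheme of $S$. It is representable, separated and of finite type, so
it is finite of constant degree $d\ge1$ over some stratum $\cZ$ at~$\xi$. Let
$V'$ be the complement of the diagonals in the $d$-fold fiber product of $V$
over~$\cX$. It is \'etale, separated and of finite type over $V$, hence a
quasi-affine scheme by Zariski's main theorem. The symmetric group $\fS_d$
permutes $d$-tuples of distinct points freely, so $[V'/\fS_d]\to\cX$ is
representable and \'etale. It is an isomorphism over $\cZ$, because there $V'$
is the $\fS_d$-torsor of orderings of the fibers of $V$. The points of $V'$
above $\xi$ form one orbit. As $V'$ is quasi-affine, this orbit has an
$\fS_d$-stable affine open neighborhood $W$. Take $[W/\fS_d]$ and
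shrink~$\cZ$.
\end{proof}

Taking for $\xi$ the generic point and using \ref{s.aff} (a), we see that a
reduced irreducible stack has a dense open substack which is an affine
quotient. The essential case of \ref{t.main} is the following, to be proved
in \ref{s.proof}.

\begin{Proposition}\label{p.open}
If $j\colon\cU\to\cX$ is an open immersion of stacks, then $j_*=j_!$ on
$\Kt(\cU)$.
\end{Proposition}

\begin{proof}[Proof of \ref{t.main}]
Say that $f$ is \emph{balanced} if $f_*=f_!$. Proper morphisms are balanced,
open immersions are balanced by \ref{p.open}, and the property is stable under
composition. If $j$ and $i$ are complementary open and closed immersions into
$\cX$, then $\Kt(\cX)$ is generated by the images of $j_!=j_*$ and $i_!=i_*$.
Thus $f$ is balanced as soon as $fj$ and $fi$ are.

By Noetherian induction we are therefore free to replace $\cX$ by a nonempty
open substack, and we may assume it reduced and irreducible. As immersions are
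balanced, we may also replace $\cY$ by a stratum at the image of the generic
point. Shrinking first $\cY$ and then $\cX$, we make both of them affine
quotients. Choose a proper morphism $p\colon\cX\to\A^N_R$ by \ref{s.aff} (b),
and write $f$ as
\[
\cX\xrightarrow{(p,f)}\A^N_R\times_S\cY\hookrightarrow
\mathbb P^N_{\cY}\to\cY.
\]
The first arrow is proper, since $p$ is proper and $\cY$ is separated over
$S$. It has the same kernels on automorphism groups as $f$. The second arrow
is an open immersion and the third is proper. All three are balanced, hence so
is $f$.
\end{proof}

\section{Open immersions: bounded multiples}

For a complex $Q$ of vector spaces, we put $\beta(Q)=\sum_q\dim H^q(Q)$.

\begin{ssect}\label{s.germ}
Let $\xi$ be a point of a stack $\cX$ and $\bar\xi$ a geometric point above
it. Put $\Kt_\xi=\varinjlim\Kt(\cZ)$, where $\cZ$ runs through the strata at
$\xi$. The image $\alpha_\xi\in\Kt_\xi$ of an element $\alpha\in\Kt(\cX)$ is
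its \emph{germ} at $\xi$.

An element whose germs all vanish is zero. Indeed, if $\cX\neq\emptyset$, it
vanishes on a nonempty open substack, as one sees at the generic point of an
irreducible component. We conclude by Noetherian induction and the first
triangle of \eqref{e.loc}.

Let $\cA_\xi$ be the inductive limit of the abelian categories of
constructible sheaves on the strata at $\xi$. The stalk at $\bar\xi$ is an
exact functor on $\cA_\xi$. It kills no nonzero object, since a constructible
sheaf is lisse on a small enough stratum. Hence every object of $\cA_\xi$ has
finite length, at most the dimension of its stalk. By the Jordan-H\"older
theorem, $\Kt_\xi$ is the free abelian group on the classes of simple objects
of $\cA_\xi$ up to Tate twist. If $\|\cdot\|$ denotes the sum of the absolute
values of the coordinates in this basis, then
\begin{equation}\label{e.norm}
\bigl\|[M]_\xi\bigr\|\le\beta(M_{\bar\xi})
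\qquad\text{for all }M\in\Dbc(\cX,\Lambda).
\end{equation}
\end{ssect}

\begin{ssect}\label{s.kummer}
Let $\mathbb G_m=\Spec\Z[1/\ell][t,t^{-1}]$. Choose compatible systems of
primitive $\ell^r$-th roots of unity $\zeta_r$ and of roots $t^{1/\ell^r}$.
For $g\in\pi_1(\mathbb G_m)$, define $a(g)\in\Z_\ell^\times$ and
$b(g)\in\Z_\ell$ by
\[
g\zeta_r=\zeta_r^{a(g)},\qquad g\,t^{1/\ell^r}=\zeta_r^{b(g)}t^{1/\ell^r}.
\]
Then $\pi_1(\mathbb G_m)$ acts on $\Z_\ell$ by the affine maps
$c\mapsto a(g)c+b(g)$. It acts accordingly on $\Z_\ell[[z]]$, sending
$(1+z)^c$ to $(1+z)^{a(g)c+b(g)}$. Explicitly,
\begin{equation}\label{e.action}
(g\varphi)(z)=(1+z)^{b(g)}\,\varphi\bigl((1+z)^{a(g)}-1\bigr).
\end{equation}
This action preserves the ideals $(z^m)$, and $g$ acts on $(z^m)/(z^{m+1})$ by
$a(g)^m$. Thus $\Z_\ell[[z]]/(z^n)$ defines a lisse sheaf $\cL_n$ on
$\mathbb G_m$ which is a successive extension of
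$\Z_\ell,\Z_\ell(1),\dots,\Z_\ell(n-1)$. If $t$ is an invertible function on a
stack $\cU$ and $L\in\Dbc(\cU,\Lambda)$, it follows that
\begin{equation}\label{e.mult}
[L\otimes t^*\cL_n]=n[L]\quad\text{in }\Kt(\cU).
\end{equation}
\end{ssect}

The next result concerns schemes only. It is proved in \S~3.

\begin{Theorem}\label{t.bound}
Let $T$ be the spectrum of a strictly henselian discrete valuation ring in
which $\ell$ is invertible, with uniformizer $t$, generic point $\eta$ and
closed point $\tau$. Let $X$ be a $T$-scheme of finite type,
$u\colon X_\eta\to X$ the inclusion, $L\in\Dbc(X_\eta,\Lambda)$, and $\bar x$
a geometric point of $X_\tau$. Then
$\beta\bigl((Ru_*(L\otimes t^*\cL_n))_{\bar x}\bigr)$ is bounded independently
of $n$.
\end{Theorem}

\begin{Corollary}\label{c.germ}
Let $\xi$ be a point of a stack $\cX$, with image $s\in S$. Let $t$ be a
function on $\cX$ vanishing at $\xi$, and $u\colon\cX[1/t]\to\cX$ the
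inclusion. Assume one of the following:
\begin{itemize}
\item[(a)] $\cO_{S,s}$ is a discrete valuation ring, and $t$ is the pullback
of a function on an open subscheme of $S$ which is a uniformizer at $s$;
\item[(b)] $\cX\times_S\Spec\cO_{S,s}$ is equal to the fiber $\cX_s$.
\end{itemize}
Then $[Ru_*L]_\xi=0$ for all $L\in\Dbc(\cX[1/t],\Lambda)$.
\end{Corollary}

\begin{proof}
By \eqref{e.mult} and \eqref{e.norm}, for every $n\ge1$,
\[
n\,\bigl\|[Ru_*L]_\xi\bigr\|
=\bigl\|[Ru_*(L\otimes t^*\cL_n)]_\xi\bigr\|
\le\beta\bigl((Ru_*(L\otimes t^*\cL_n))_{\bar\xi}\bigr).
\]
It suffices to bound the right-hand side. Lift $\bar\xi$ to a geometric point
$\bar x$ of an affine scheme $X$ \'etale over $\cX$. The stalk in question
depends only on the strict localization of $X$ at $\bar x$. In case (a), let
$T$ be the strict localization of $S$ at the image of $\bar x$, and put
$X'=X\times_ST$. In case (b), use $t\colon X_s\to\A^1_s$, let $T$ be the
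strict localization of $\A^1_s$ at the image of $\bar x$, and put
$X'=X_s\times_{\A^1_s}T$. In both cases $T$ is as in \ref{t.bound} with
uniformizer $t$, and $X'$ is of finite type over $T$ and has the same strict
localization at $\bar x$ as $X$. So \ref{t.bound} gives the bound.
\end{proof}

\begin{ssect}\label{s.proof}
\emph{Proof of \ref{p.open}.}
Let $L\in\Dbc(\cU,\Lambda)$. The complexes $j_!L$ and $Rj_*L$ agree on $\cU$,
and the first vanishes outside $\cU$. By \ref{s.germ}, we must show that
$[Rj_*L]_\xi=0$ for every point $\xi\notin\cU$. By \ref{l.nbd} and \'etale
base change, we may assume that $\cX$ is an affine quotient, lying over
$\Spec R\subset S$.

Let $s$ be the image of $\xi$ in $S$. Choose $t_0\in R$ generating the maximal
ideal of $\cO_{S,s}$, with $t_0=0$ if that ring is a field. By \ref{s.aff}
(a), choose functions $t_1,\dots,t_r$ with zero set $\cX-\cU$. All the $t_m$
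vanish at $\xi$. For $0\le m\le r+1$, let $i_m\colon\cX_m\to\cX$ be the closed
immersion defined by $t_0,\dots,t_{m-1}$, and put $M_m=Ri_m^!Rj_*L$. Then
$M_0=Rj_*L$, while $M_{r+1}=0$ because $\cX_{r+1}$ does not meet $\cU$.

For $m\le r$, write $u_m\colon\cX_m[1/t_m]\to\cX_m$ for the inclusion. The
second triangle of \eqref{e.loc} gives
\[
[M_m]_\xi=[M_{m+1}]_\xi+[Ru_{m*}u_m^*M_m]_\xi.
\]
The last term is zero by \ref{c.germ}: condition (a) holds if $m=0$ and
$\cO_{S,s}$ is not a field, and condition (b) holds otherwise. Therefore
$[M_0]_\xi=[M_{r+1}]_\xi=0$. \qed
\end{ssect}

\section{A vanishing theorem for the generic Kummer twist}

In this section $T$, $t$, $X$ and $u$ are as in \ref{t.bound}, and $F$ is a
field of characteristic $\ell$.

\begin{ssect}\label{s.generic}
Let $I=\Gal(\bar\eta/\eta)$. As $T$ is strictly henselian, $a(g)=1$ for
$g\in I$. As $t$ is a uniformizer, $b\colon I\to\Z_\ell$ is the $\ell$-part of
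the tame character. It is surjective, and its kernel $P$ has pro-order prime
to~$\ell$. Let $\cK$ be the lisse $F[[z]]$-sheaf of rank one on $\eta$ on
which $g\in I$ acts by $(1+z)^{b(g)}$. By \eqref{e.action},
\begin{equation}\label{e.red}
\cK/z^n\cK=t^*\cL_n\otimes_{\Z_\ell}F.
\end{equation}

The adic formalism applies to any complete discrete valuation ring $A$ of
residue characteristic $\ell$, in particular to $F[[z]]$ (\cite{Ek},
\cite[\S\S~4, 5]{Zh}). We need the following facts. The functor $Ru_*$
preserves $\Dbc(-,A)$ and commutes with derived reduction modulo powers of the
maximal ideal. Stalks and global sections are the derived limits of their
reductions, and proper base change holds. The cohomology sheaves of an object
of $\Dbc(-,A)$ are lisse along a finite stratification, with finitely
generated stalks.

Call a complex over $F[[z]]$ \emph{torsion} if some power of $z$ kills its
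cohomology. For $L\in\Dbc(X_\eta,F)$, put
\[
C=Ru_*(L\otimes_F\cK)|X_\tau\in\Dbc(X_\tau,F[[z]]).
\]
\end{ssect}

\begin{Proposition}\label{p.torsion}
Every geometric stalk of $C$ is torsion.
\end{Proposition}

\begin{proof}
(a) We first show that $R\Gamma(X_\tau,C)$ is torsion when $X$ is proper over
$T$. By proper base change and Galois descent,
\[
R\Gamma(X_\tau,C)=R\Gamma(X_\eta,L\otimes\cK)
=R\varprojlim_n R\Gamma\bigl(I,R\Gamma(X_{\bar\eta},L)\otimes_F\cK/z^n\cK\bigr).
\]
It is enough to treat the same expression with $R\Gamma(X_{\bar\eta},L)$
replaced by one of its finitely many nonzero cohomology groups $V$. This is a
finite-dimensional representation of $I$. Taking $P$-invariants is exact, and
$I/P=\Z_\ell$ is topologically generated by the element $\sigma$ with
$b(\sigma)=1$. So the expression is computed by the two-term complex
\[
V^P[[z]]\xrightarrow{\ (1+z)\sigma-1\ }V^P[[z]].
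\]
The determinant of the differential is a polynomial in $z$ with leading
coefficient $\det(\sigma|V^P)\ne0$. Hence this complex is torsion.

(b) We prove the proposition by induction on $d=\dim X_\eta$, for all $T$ at
once. There is nothing to prove if $X_\eta$ is empty. The question is local,
so we may take $X$ affine. Replacing $X$ by its closure in a projective space
over $T$, and $L$ by its extension by zero, we may then take $X$ projective.
This does not change $d$.

Let $\bar x$ be a geometric point above a non-closed point $x$ of $X_\tau$. On
an open neighborhood $X^\circ$ of $x$ in $X$, choose a function whose value at
$x$ is transcendental over $\kappa(\tau)$. It defines a morphism
$X^\circ\to\A^1_T$ sending $x$ to the generic point of $\A^1_\tau$. The strict
localization $T'$ of $\A^1_T$ at the image of $\bar x$ is again the spectrum
of a discrete valuation ring with uniformizer~$t$. In particular, its sheaf
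$\cK$ is the pullback of ours. The $T'$-scheme $X^\circ\times_{\A^1_T}T'$ has
the same strict localization at $\bar x$ as $X$, and its generic fiber has
dimension $<d$. By induction, $C_{\bar x}$ is torsion.

The set $\Sigma$ of points where the stalk of $C$ is not torsion is
constructible, and we have just seen that it consists of closed points. It is
therefore finite, and its points have separably closed residue fields. Let
$v\colon X_\tau-\Sigma\to X_\tau$ be the inclusion. Then $v^*C$ is torsion,
since its cohomology sheaves are lisse with torsion stalks on finitely many
strata. In the distinguished triangle
\[
R\Gamma(X_\tau,v_!v^*C)\to R\Gamma(X_\tau,C)\to
\bigoplus_{x\in\Sigma}C_{\bar x}\to,
\]
the first term is thus torsion, and so is the second by (a). Hence the third
is torsion, which means that $\Sigma$ is empty.
\end{proof}

\begin{proof}[Proof of \ref{t.bound}]
Suppose first that $\Lambda=F$. By \ref{p.torsion}, the finitely generated
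$F[[z]]$-modules $H^q(C_{\bar x})$ are finite-dimensional over $F$. By
\eqref{e.red}, the complex $(Ru_*(L\otimes t^*\cL_n))_{\bar x}$ is a cone of
$z^n\colon C_{\bar x}\to C_{\bar x}$. Its total dimension is therefore at most
$2\beta(C_{\bar x})$, for every~$n$.

Suppose now that $\Lambda$ has characteristic $0$. By the definition of
$\Dbc(X_\eta,\Lambda)$, we have $L=L_0\otimes_A\Lambda$ with
$L_0\in\Dbc(X_\eta,A)$, for some complete discrete valuation ring
$A\subset\Lambda$ whose residue field $F$ has characteristic $\ell$. The
complex $Q_n=(Ru_*(L_0\otimes t^*\cL_n))_{\bar x}$ is perfect over $A$, so
$\beta(Q_n\otimes_A\Lambda)\le\beta(Q_n\otimes^L_AF)$. The right-hand side is
bounded by the first case, applied to $L_0\otimes^L_AF$.
\end{proof}

This completes the proof of \ref{t.main}.

\begin{Remark}
If one grants the constructibility of nearby cycles \cite[3.2]{De}, step (b)
of \ref{p.torsion} can be omitted: apply the determinant of step (a) to the
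cohomology of the Milnor fiber at $\bar x$. Step (b) follows Deligne's proof
of that theorem. It is shorter here because $C$ is known in advance to be
constructible, by the finiteness theorem \cite[1.1]{De}. We have used the
latter as a black box, as does every statement of \ref{t.main}; its own proof,
over a base of dimension one, goes through nearby cycles.
\end{Remark}

\begin{thebibliography}{LMB}

\bibitem[Be]{Be} A.~A.~Beilinson, \emph{How to glue perverse sheaves}, in
$K$-theory, arithmetic and geometry, Lecture Notes in Math.\ 1289, Springer,
1987, 42--51.

\bibitem[De]{De} P.~Deligne, \emph{Th\'eor\`emes de finitude en cohomologie
$\ell$-adique}, in SGA $4\frac12$, Lecture Notes in Math.\ 569, Springer,
1977.

\bibitem[Ek]{Ek} T.~Ekedahl, \emph{On the adic formalism}, in The Grothendieck
Festschrift II, Progr.\ Math.\ 87, Birkh\"auser, 1990, 197--218.

\bibitem[GL]{GL} O.~Gabber and F.~Loeser, \emph{Faisceaux pervers
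$\ell$-adiques sur un tore}, Duke Math.\ J.\ 83 (1996), 501--606.

\bibitem[IZ]{IZ} L.~Illusie and W.~Zheng, \emph{Odds and ends on finite group
actions and traces}, arXiv:1001.1982. Numbers refer to the arXiv text.

\bibitem[La]{La} G.~Laumon, \emph{Comparaison de caract\'eristiques
d'Euler-Poincar\'e en cohomologie $\ell$-adique}, C.~R.\ Acad.\ Sci.\ Paris
S\'er.~I 292 (1981), 209--212.

\bibitem[LMB]{LMB} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques},
Ergeb.\ Math.\ Grenzgeb.\ (3) 39, Springer, 2000.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Infinite cyclic coverings}, in Conference on
the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem[Vi]{Vi} R.~Virk, \emph{On Euler-Poincar\'e characteristics}, C.~R.\
Math.\ Acad.\ Sci.\ Paris 353 (2015), 449--453; arXiv:1406.4855.

\bibitem[Zh]{Zh} W.~Zheng, \emph{Six operations and Lefschetz-Verdier formula
for Deligne-Mumford stacks}, Sci.\ China Math.\ 58 (2015), 565--632;
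arXiv:1006.3810.

\end{thebibliography}

\end{document}
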